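\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\title[The five reducts of the random partial order]{The five reducts of the random partial order, without Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal G}
\renewcommand{\H}{\mathcal H}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\turn}{{\circlearrowright}}
\newcommand{\rev}{{\updownarrow}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\Turn}{Turn}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Cycl}{Cycl}
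\DeclareMathOperator{\Par}{Par}

\begin{document}

\begin{abstract}
Pach, Pinsker, Pluh\'ar, Pongr\'acz and Szab\'o proved that the automorphism group of the random partial order lies in exactly five closed permutation groups, so that this order has five reducts up to first-order interdefinability. Their proof rests on structural Ramsey theory. We give a short, self-contained proof in which only single points are coloured. A group other than the symmetric group must detect the deletion of some covering pair from some finite poset, and this lets the pigeonhole principle control its behaviour on pairs. We deduce that every group in question either preserves comparability or contains all turns. The same dichotomy, applied to a point stabilizer, finishes the classification.
\end{abstract}

\maketitle

\section{Classifying reducts}

The \emph{random partial order} $\P=(P;\leq)$ is the Fra\"iss\'e limit of the finite posets. Every finite poset embeds into it, and it is \emph{homogeneous}: isomorphisms between its finite subposets extend to automorphisms. Among countable posets it is characterized by the \emph{extension property}, which says that an embedding into $\P$ of a subposet of a finite poset $B$ always extends to $B$. A \emph{reduct} of $\P$ is a relational structure on $P$ whose relations are first-order definable in $\P$.

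By the Ryll-Nardzewski theorem, the map $\Gamma\mapsto\Aut(\Gamma)$ is a bijection from the reducts of $\P$, taken up to first-order interdefinability, to the permutation groups on $P$ that contain $\Aut(\P)$ and are closed under pointwise convergence; see~\cite{Hodges}. The analogous groups were found by Cameron for the rational order~\cite{Cameron} and by Thomas for the random graph~\cite{Thomas}, who also conjectured that there are finitely many for every homogeneous structure in a finite relational language. For $\P$, the answer is due to Pach, Pinsker, Pluh\'ar, Pongr\'acz and Szab\'o~\cite{PPPPS}: there are five. Kompatscher and Pham~\cite{KP} later built on that theorem and its proof in their study of endomorphism monoids and constraint satisfaction. We know of no proof other than the original one.

That proof adds a generic linear extension to $\P$ and uses the Ramsey property of the expansion, through~\cite{BPT}, to obtain canonical functions over finitely many constants. It then removes the linear order and examines the behaviour of these functions on and between all orbits. The upper part of the group lattice takes further case analyses and a four-step induction on the degree of transitivity.

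Here we prove the whole theorem from Fra\"iss\'e's theorem and the pigeonhole principle, by means of two observations. The first replaces Ramsey theory. If a closed group $\G\supseteq\Aut(\P)$ is not the symmetric group, then there are two finite posets that differ in a single pair $u,v$ and that $\G$ cannot map to one another. Use their remaining points as parameters, take $g\in\G$, and colour each candidate for $u$ or $v$ by the position of its image over the image of the parameters. Between two colour classes, $g$ has to keep comparable pairs distinguishable from incomparable ones. Thus a colouring of points yields regular behaviour on pairs. This leads to the dichotomy of Proposition~\ref{prop:dichotomy}. The second observation replaces the analysis of the upper part of the lattice. If $\G$ contains the turns defined below, then a point stabilizer of $\G$ acts on a new copy of $\P$, and the same dichotomy applies to it.

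Several ingredients come from earlier work. Turns, and the device of reaching the symmetric group by repeatedly lowering the number of comparable pairs, are used in~\cite{PPPPS}; our Lemmas~\ref{lem:exists} and~\ref{lem:sign} adapt arguments from there. The companion paper~\cite{PPPS} shows that turns split into one-point turns, that equivalence under turns is decided by triples, and that rotating $\P$ around a point gives a copy of $\P$ on the other points. We reprove these facts in a few lines each by writing a turn as the addition of a coboundary. This formalism, including the isolation of a point, is modelled on the switching of graphs and digraphs~\cite{Seidel,CW}. A related correspondence between posets and cocycles appears in~\cite{IT}, and the link between point stabilizers, transitive extensions and reducts is discussed in~\cite{Estrada}. Lemma~\ref{lem:pigeon} is the familiar fact that a finite union of nowhere dense sets is nowhere dense.

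\section{The five reducts}

\subsection{The groups}

Write $x\perp y$ when $x$ and $y$ are incomparable. Fix an order-reversing permutation $\rev$ of $\P$. The finite posets with a distinguished up-set have a Fra\"iss\'e limit $(P;\leq,F)$, whose underlying poset is $\P$; the set $F$ is called a \emph{random filter}. Define a new order on $P$ as follows. Inside $F$ and inside $P\setminus F$ keep the old order. For $x\notin F$ and $y\in F$, make $x,y$ incomparable if $x<y$, and put $y$ below $x$ if $x\perp y$. The result is isomorphic to $\P$ (Lemma~\ref{lem:exists}), and we fix an isomorphism $\turn$ from it onto $\P$. Angle brackets denote the closed group generated by the listed permutations together with $\Aut(\P)$.

\begin{theorem}[\cite{PPPPS}]\label{thm:groups}
Exactly five closed permutation groups on $P$ contain $\Aut(\P)$, namely
\[
\Aut(\P),\qquad \Rev:=\cl{\rev},\qquad \Turn:=\cl{\turn},\qquad \Max:=\cl{\rev,\turn},\qquad \Sym_P.
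\]
\end{theorem}

\subsection{The structures}

Let $\Cycl$ consist of the cyclic shifts of those triples $(x,y,z)$ for which either $x<y<z$, or $x<y$ and $z$ is incomparable with both $x$ and $y$. Let $\Par$ consist of the triples of distinct points that contain an odd number of incomparable unordered pairs.

\begin{theorem}[\cite{PPPPS}]\label{thm:reducts}
Every reduct of $\P$ is first-order interdefinable with exactly one of
\[
(P;\leq),\qquad (P;\perp),\qquad (P;\Cycl),\qquad (P;\Par),\qquad (P;=).
\]
Their automorphism groups are those of Theorem~\ref{thm:groups}, in the order listed.
\end{theorem}

\section{Turns and coboundaries}

\subsection{Orders as functions}

By an \emph{order} on a set $B$ we mean a partial order, encoded as the function $d$ on $B^2$ with $d(x,y)=1$ if $x<y$, $d(x,y)=-1$ if $y<x$, and $d(x,y)=0$ otherwise. The order of $\P$ is denoted by $c$. Transitivity gives
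\begin{equation}\label{eq:mono}
d(x,y)=1\quad\Longrightarrow\quad d(z,x)\leq d(z,y)\ \text{ and }\ d(x,z)\geq d(y,z)\quad\text{for all }z.
\end{equation}
A \emph{cover} is a pair $u<v$ with no point strictly between. A point is \emph{isolated} if it is comparable with no other point. Deleting a cover, or deleting all comparabilities at one point, leaves an order. Put
\[
\delta d(x,y,z):=d(x,y)+d(y,z)+d(z,x).
\]

\begin{lemma}\label{lem:order}
A function $d\colon B^2\to\{-1,0,1\}$ with $d(x,y)=-d(y,x)$ is an order if and only if $|\delta d|\leq1$ everywhere.
\end{lemma}
\begin{proof}
As $\delta d$ is alternating, only the upper bound matters. It fails exactly when, up to a cyclic shift, $d(x,y)=d(y,z)=1$ and $d(x,z)\neq1$. This is a failure of transitivity.
\end{proof}

To \emph{switch} $d$ by $\varphi\colon B\to\mathbb Z$ is to replace it by $d(x,y)+\varphi(x)-\varphi(y)$. This does not change $\delta d$. So a switch of an order is an order whenever its values lie in $\{-1,0,1\}$. We use two instances.
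\begin{itemize}
\item The \emph{turn} of $d$ at an up-set $U$ is its switch by $\one_U$. It lowers $d(x,y)\in\{0,1\}$ by one for $x\notin U$ and $y\in U$. Afterwards $B\setminus U$ is an up-set, and turning at it restores $d$. A turn is \emph{elementary} if $U=B\setminus\{m\}$ for a minimal point $m$.
\item For $o\in B$, the switch of $d$ by $d(o,\cdot)$ is $d_o(x,y):=\delta d(o,x,y)$. This is an order in which $o$ is isolated, and it depends only on $\delta d$ and $o$.
\end{itemize}
The order used to define $\turn$ is the turn of $c$ at $F$.

\begin{lemma}\label{lem:exists}
The turn of $c$ at a random filter $F$ is isomorphic to $\P$.
\end{lemma}
\begin{proof}
We check the extension property. Let $A\subseteq P$ be finite, and let $d$ be an order on a finite set $B\supseteq A$ that extends the turned order on $A$. Let $U$ be the up-set of $d$ generated by $A\setminus F$, so that $U\cap A=A\setminus F$. The turn of $d$ at $U$, with its up-set $B\setminus U$, extends the structure induced on $A$ by $(P;\leq,F)$. Hence it embeds into $(P;\leq,F)$ over $A$. Turn both structures at their distinguished up-sets to obtain the required embedding of $d$.
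\end{proof}

\begin{lemma}\label{lem:elementary}
If $d$ is an order on a finite set $B$ and $o\in B$, then $d_o$ arises from $d$ by a sequence of elementary turns.
\end{lemma}
\begin{proof}
Turn $d$ at $U_1=\{x:o<x\}$. The set of points below $o$ does not change, so we may next turn at its complement $U_2$. Since $\one_{U_1}+\one_{U_2}=d(o,\cdot)+1$, the result is $d_o$.

It remains to decompose a turn at an up-set $U\neq B$. Take a minimal point $m\notin U$. The turn at $B\setminus\{m\}$ makes $m$ maximal, so we may next turn at $U\cup\{m\}$. Together these are the switch by $\one_U+1$, which is the turn at $U$. Now use induction on $|B\setminus U|$.
\end{proof}

\subsection{Equivalent orders}

From now on, $\G$ is a closed permutation group on $P$ containing $\Aut(\P)$. For a permutation $g$ of $P$, put $g^*c(x,y):=c(g(x),g(y))$.

\begin{definition}
Orders $d,d'$ on the same finite set $B$ are \emph{equivalent}, written $d\sim d'$, if $g\circ e=e'$ for some $g\in\G$ and some embeddings $e$ of $(B,d)$ and $e'$ of $(B,d')$ into $\P$.
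\end{definition}

By homogeneity the choice of embeddings is irrelevant, so $\sim$ is an equivalence relation. Since $\G$ is closed, a permutation $g$ lies in $\G$ if and only if $c\sim g^*c$ on every finite subset of $P$.

\begin{lemma}\label{lem:sym}
Suppose that every finite order other than an antichain is equivalent to one with fewer comparable pairs. Then $\G=\Sym_P$.
\end{lemma}
\begin{proof}
By induction, all orders on a finite set are equivalent to the antichain on that set, and so to each other.
\end{proof}

\begin{proposition}\label{prop:turn}
The group $\Turn$ consists of the permutations that preserve $\delta c$. Moreover, the following are equivalent.
\begin{enumerate}
\item[(i)] $\G\supseteq\Turn$.
\item[(ii)] Every finite order is equivalent to each of its elementary turns.
\item[(iii)] Any two orders $d,d'$ on a finite set with $\delta d=\delta d'$ are equivalent.
\end{enumerate}
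\end{proposition}
\begin{proof}
Every finite poset with an up-set embeds into $(P;\leq,F)$, so applying $\turn$ shows that (i) implies (ii). By Lemma~\ref{lem:elementary}, (ii) implies (iii), since $d\sim d_o=d'_o\sim d'$. Under (iii), $\G$ contains the closed group of all permutations preserving $\delta c$. That group contains $\Aut(\P)$ and $\turn$, hence $\Turn$, so (i) holds. Taking $\G=\Turn$ proves the first assertion.
\end{proof}

The permutations with $g^*c=\pm c$ form a closed group, in which $\Aut(\P)$ has index two. Those with $\delta(g^*c)=\pm\delta c$ form a closed group, in which $\Turn$ has index two. In both cases $\rev$ represents the other coset. Therefore
\begin{equation}\label{eq:revmax}
\Rev=\{g:g^*c=\pm c\},\qquad \Max=\{g:\delta(g^*c)=\pm\delta c\}.
\end{equation}
Here and below, $\pm$ stands for one sign common to all arguments.

\begin{lemma}\label{lem:sign}
Let $\G\neq\Sym_P$ and $g\in\G$, and let $X\subseteq P$ induce a copy of $\P$. If $g$ preserves incomparability on $X$, then $g^*c=\pm c$ on $X$.
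\end{lemma}
\begin{proof}
Suppose that $g$ makes a comparable pair of $X$ incomparable. Any finite order other than an antichain has a copy in $X$ containing this pair, and $g$ lowers the number of comparable pairs of that copy. This contradicts Lemma~\ref{lem:sym}.

So $\sigma(a,b):=g^*c(a,b)$ is $1$ or $-1$ for all $a<b$ in $X$. If $b,b'>a$ are incomparable, then $\sigma(a,b)=\sigma(a,b')$, as otherwise $g(a)$ would lie between $g(b)$ and $g(b')$. Any two points above $a$ are incomparable with a third point above $a$, so $\sigma(a,b)$ does not depend on $b$. Dually, it does not depend on $a$. Any two points of $X$ have a common strict upper bound in $X$, so $\sigma$ is constant.
\end{proof}

\section{The pigeonhole principle: refining linked pairs}

Let $A\subseteq P$ be finite. Classify the points $x\in P\setminus A$ by the function $a\mapsto c(a,x)$ on $A$. The finitely many classes are the \emph{cells over $A$}. For such a cell $S$ and $a\in A$, let $S(a)$ be the common value of $c(a,x)$ for $x\in S$.

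A set $X$ is \emph{dense in} a cell $S$ if $X\subseteq S$ and $X$ meets every cell, over any finite set, that is contained in $S$. In that case $X\cap S'$ is dense in $S'$ for each cell $S'\subseteq S$. A set is \emph{large} if it is dense in some cell.

\begin{lemma}\label{lem:pigeon}
A large set coloured with finitely many colours has a large monochromatic subset.
\end{lemma}
\begin{proof}
Let $X$ be dense in $S$, and pick a colour that occurs in $X$. Either its class is dense in $S$, or it misses a cell $S'\subseteq S$. In the latter case $X\cap S'$ is large and uses fewer colours, and induction applies.
\end{proof}

\begin{definition}
Distinct cells $S,T$ over $A$ are \emph{linked} if $T(a)-S(a)\in\{0,1\}$ for all $a\in A$. If $X$ is dense in $S$ and $Y$ is dense in $T$, we then call $(X,Y)$ a \emph{linked pair}. A \emph{refinement} of $(X,Y)$ is a linked pair $(X',Y')$, over any finite set, with $X'\subseteq X$ and $Y'\subseteq Y$.
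\end{definition}

By~\eqref{eq:mono}, a linked pair satisfies $c(x,y)\in\{0,1\}$ for all $x\in X$ and $y\in Y$. Also by~\eqref{eq:mono},
\begin{equation}\label{eq:linked}
\begin{gathered}
\text{if $x<y$ lie in distinct cells over $A$, and no point of $A$ is between them,}\\
\text{then the cell of $x$ and the cell of $y$ are linked.}
\end{gathered}
\end{equation}
In the next three proofs, $A,S,T$ are as in the definition.

\begin{lemma}\label{lem:embed}
Let $(X,Y)$ be a linked pair, and let $(B,d)$ be a finite poset with an up-set $U$. Then $B$ has an embedding into $\P$ that sends $B\setminus U$ into $X$ and $U$ into $Y$. Any embedding of this kind defined on a subset of $B$ extends to one defined on $B$.
\end{lemma}
\begin{proof}
Extend $d$ antisymmetrically to the disjoint union of $A$ and $B$, using $c$ on $A$ and setting $d(a,z)=S(a)$ for $z\in B\setminus U$ and $d(a,z)=T(a)$ for $z\in U$. We check Lemma~\ref{lem:order}. Triples with at most one point in $B$ are realized in $\P$. For $a\in A$ and $z,z'\in B$, the value $\delta d(a,z,z')$ equals $d(z,z')$ if $z,z'$ are on the same side of $U$. If $z\notin U$ and $z'\in U$, it equals $d(z,z')-(T(a)-S(a))$, a difference of two numbers in $\{0,1\}$. So we have an order.

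Now embed $B$ one point at a time, keeping $A$ fixed. By the extension property, the possible images of the next point form a cell inside $S$ or inside $T$. By density this cell meets $X$ or $Y$, as required.
\end{proof}

For $U=B$ this argument uses only the density of $Y$ in $T$. It thus shows that every large set has the extension property, and so induces a copy of $\P$.

\begin{lemma}\label{lem:refine}
Let $(X,Y)$ be a linked pair.
\begin{enumerate}
\item[(a)] If $Y_0\subseteq Y$ is large, then there is a refinement $(X',Y')$ with $Y'\subseteq Y_0$.
\item[(b)] If $X\cup Y$ is coloured with finitely many colours, then there is a refinement $(X',Y')$ in which $X'$ and $Y'$ are each monochromatic.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $Y_0$ be dense in a cell over $A_0$, put $A'=A\cup A_0$, and pick $y\in Y_0$. Add to $A\cup\{y\}$ a new point $x<y$ that relates to $A$ as the points of $S$ do; this gives a poset by Lemma~\ref{lem:embed}. Amalgamate it with $A'\cup\{y\}$ over $A\cup\{y\}$ in the usual way, by taking the transitive closure. By the extension property we may assume $x\in P$, and then $x\in S$.

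If $x<z<y$ for some $z\in A'$, then by construction $x<a\leq z<y$ for some $a\in A$. This gives $T(a)-S(a)=2$, which is impossible. By~\eqref{eq:linked}, the cells $S'\subseteq S$ and $T'\subseteq T$ of $x$ and $y$ over $A'$ are linked. Take $X'=X\cap S'$ and $Y'=Y_0\cap T'$.

(b) Make $Y$ monochromatic by Lemma~\ref{lem:pigeon} and (a). Then do the same for $X$, using that $(Y,X)$ is a linked pair in $(P;\geq)\cong\P$.
\end{proof}

\begin{lemma}\label{lem:plant}
Let $(X,Y)$ be a linked pair, and let $u<v$ be a cover in a finite poset $B$. Then there are a copy $W\subseteq P$ of $B\setminus\{u,v\}$ and a refinement $(X',Y')$, disjoint from $W$, such that all points of $X'$ relate to $W$ as $u$ does and all points of $Y'$ relate to $W$ as $v$ does.
\end{lemma}
\begin{proof}
Embed $B$ by Lemma~\ref{lem:embed} with $U=\{z:z\geq v\}$, identify $B$ with its image, and put $W=B\setminus\{u,v\}$. Then $u\in S$ and $v\in T$, and no point of $A\cup W$ lies between them. By~\eqref{eq:linked}, their cells over $A\cup W$ are linked. Intersect $X$ and $Y$ with these cells.
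\end{proof}

\section{Applying linked pairs}

\subsection{Behaviour on a linked pair}

The following lemma takes the place of canonization.

\begin{lemma}\label{lem:regular}
Let $\G\neq\Sym_P$ and $g\in\G$. Every linked pair has a refinement $(X,Y)$ for which there are $\eps\in\{1,-1\}$ and $\gamma\in\{0,1\}$ such that the order $c':=\eps\,g^*c$ agrees with $c$ on $X$, agrees with $c$ on $Y$, and satisfies
\begin{equation}\label{eq:between}
c'(x,y)=c(x,y)-\gamma\qquad\text{for all }x\in X,\ y\in Y.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sym}, some finite poset $(B,d)$ has a cover $u<v$ whose deletion gives an order $d^-\not\sim d$. Form a second poset by adding to $(B,d)$ a point $v^-<v$ that relates to $B\setminus\{v\}$ as $v$ does in $d^-$. For $w\in B\setminus\{v\}$ we have $d(w,v)-d^-(w,v)\in\{0,1\}$. So this is a poset by Lemma~\ref{lem:order}, and $v^-<v$ is a cover in it.

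Apply Lemma~\ref{lem:plant} to the cover $v^-<v$ in the second poset, and then to the cover $u<v$ in $B$. We obtain finite sets $W_1,W_2$ and a refinement $(X,Y)$ such that, for all $x\in X$ and $y\in Y$:
\begin{itemize}
\item $W_1\cup\{x\}$ is a copy of $d^-$ and $W_1\cup\{y\}$ is a copy of $d$, with $x$ and $y$ each in the role of $v$;
\item $W_2\cup\{x,y\}$ is a copy of $d$ if $x<y$ and of $d^-$ if $x\perp y$, with $x,y$ in the roles of $u,v$.
\end{itemize}
Colour each $z\in X\cup Y$ by the cell of $g(z)$ over $g[W_1\cup W_2]$. After refining by Lemma~\ref{lem:refine}(b), we may assume that $g[X]$ lies in one such cell and $g[Y]$ lies in one such cell.

Since $d\not\sim d^-$, the images under $g$ of a copy of $d$ and a copy of $d^-$ never induce the same order on $B$. The first item therefore shows that the two cells are distinct. By~\eqref{eq:mono}, the values of $g^*c$ on $X\times Y$ then lie all in $\{0,1\}$ or all in $\{-1,0\}$. The second item shows that $g^*c$ never takes the same value on a comparable and an incomparable pair of $X\times Y$. Both kinds of pair occur, by Lemma~\ref{lem:embed}. So $g^*c$ takes one value on the comparable pairs and an adjacent value on the incomparable ones. Choosing $\eps$ so that $c'$ is larger on the former gives~\eqref{eq:between}.

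Now let $x_1,x_2\in X$ satisfy $c'(x_1,x_2)=1$. By~\eqref{eq:mono} for $c'$ and by~\eqref{eq:between}, every $y\in Y$ above $x_2$ is above $x_1$. This forces $x_1<x_2$, since otherwise Lemma~\ref{lem:embed} provides $y\in Y$ with $x_2<y$ and $x_1\perp y$. In particular $g$ preserves incomparability on $X$. Lemma~\ref{lem:sign} gives $c'=\pm c$ on $X$, and the implication just proved makes the sign positive. The argument for $Y$ is dual.
\end{proof}

\subsection{Adding a constant}

\begin{lemma}\label{lem:constant}
Suppose $\G\not\supseteq\Turn$. Let $g\in\G$ and $a\in P$, and let $Y_0$ be a large set of points above $a$. Then $g^*c=\pm c$ on $Y\cup\{a\}$ for some large $Y\subseteq Y_0$.
\end{lemma}
\begin{proof}
The cells $\{x:a\perp x\}$ and $\{y:a<y\}$ over $\{a\}$ form a linked pair. By Lemmas~\ref{lem:refine} and~\ref{lem:regular}, it has a refinement $(X,Y)$ with $Y\subseteq Y_0$, with $\eps,\gamma,c'$ as in Lemma~\ref{lem:regular}, and such that $c'(a,\cdot)$ has a constant value $\beta$ on $X$ and a constant value $\alpha$ on $Y$. If $\eps=-1$, then every finite order is equivalent to its reverse, because it has a copy in $Y$. So for either sign, $c\sim c'$ on all finite subsets of $P$.

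If $\gamma=1$, then by Lemma~\ref{lem:embed} every finite order is equivalent to all its turns, contrary to Proposition~\ref{prop:turn}. Hence $c'=c$ on $X\cup Y$. Applying~\eqref{eq:mono} to a pair $x<y$ in $X\times Y$ gives $\beta\leq\alpha$. We must show that $\alpha=1$.

Let $d$ be a finite order with a minimal point $m$. By Lemma~\ref{lem:embed}, we can embed $d$ so that $m$ goes to $a$, the points above $m$ go into $Y$, and the other points go into $X$. Thus $d$ is equivalent to the order obtained by changing $d(m,z)$, for $z\neq m$, from $1$ to $\alpha$ and from $0$ to $\beta$. If $\alpha\neq1$, there are two possibilities.
\begin{itemize}
\item $(\alpha,\beta)=(0,-1)$. The change is the elementary turn at $m$, so $\G\supseteq\Turn$ by Proposition~\ref{prop:turn}.
\item $\alpha=\beta$. The result does not depend on which points were above $m$. So $d$ is equivalent to the order obtained by deleting all comparabilities at $m$, and $\G=\Sym_P$ by Lemma~\ref{lem:sym}.
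\end{itemize}
Both contradict the hypothesis.
\end{proof}

\subsection{Below $\Rev$ or above $\Turn$}

\begin{proposition}\label{prop:dichotomy}
Either $\G\subseteq\Rev$ or $\G\supseteq\Turn$.
\end{proposition}
\begin{proof}
Suppose $\G\not\supseteq\Turn$, and let $g\in\G$ and $a<b$. The interval $\{y:a<y<b\}$ is a cell. By Lemma~\ref{lem:constant}, it has a large subset $Y$ with $g^*c=\eps c$ on $Y\cup\{a\}$ for some sign $\eps$. The lemma also holds with the order reversed, since $(P;\geq)$ has the same cells and, by Proposition~\ref{prop:turn}, the same group $\Turn$. So there is a large $Y'\subseteq Y$ with $g^*c=\eps'c$ on $Y'\cup\{b\}$ for some sign $\eps'$. As $Y'$ contains a comparable pair, $\eps=\eps'$. For any $y\in Y'$ we get $g^*c(a,y)=g^*c(y,b)=\eps$, and so $g(a)$ and $g(b)$ are comparable.

Thus all elements of $\G$ preserve comparability. Passing to inverses, they preserve incomparability. Now $\G\subseteq\Rev$ by Lemma~\ref{lem:sign} with $X=P$ and by~\eqref{eq:revmax}.
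\end{proof}

\subsection{Passing to a stabilizer}

\begin{proposition}\label{prop:top}
If $\G\supseteq\Turn$, then $\G\subseteq\Max$ or $\G=\Sym_P$.
\end{proposition}
\begin{proof}
Fix $o\in P$ and let $\P_o:=(P\setminus\{o\},c_o)$. We first check that $\P_o\cong\P$. Let $A\subseteq P\setminus\{o\}$ be finite, and let $d$ be an order on a finite set $B\supseteq A$, with $o\notin B$, that agrees with $c_o$ on $A$. Add $o$ to $(B,d)$ as an isolated point. Then $\delta d=\delta c$ on $A\cup\{o\}$. Embed $B\cup\{o\}$ into $\P$. By Proposition~\ref{prop:turn}, we can compose this embedding with an element of $\Turn$ so that the resulting injection $e$ fixes $A\cup\{o\}$ pointwise. For $x,y\in B$ we have
\[
c_o(e(x),e(y))=\delta c(o,e(x),e(y))=\delta d(o,x,y)=d(x,y).
\]
This is the extension property for $\P_o$.

Let $\H$ be the stabilizer of $o$ in $\G$, a closed group on $P\setminus\{o\}$. An automorphism of $\P_o$, extended by fixing $o$, preserves $\delta c_o=\delta c$ and so lies in $\Turn\subseteq\G$. Hence $\H\supseteq\Aut(\P_o)$, and Proposition~\ref{prop:dichotomy} applies to $\P_o$ and $\H$.

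In its first case, every element of $\H$ preserves or reverses $c_o$, and so preserves or negates $\delta c_o=\delta c$. Thus $\H\subseteq\Max$ by~\eqref{eq:revmax}. Since $\Aut(\P)$ is transitive, $\G=\Aut(\P)\H\subseteq\Max$.

In its second case, $\H$ contains the group $\Turn$ of $\P_o$. Let $d$ be an order on a finite set $B$ with a non-isolated point $m$, and let $d'$ arise from $d$ by deleting all comparabilities at $m$. The orders $d_m$ and $d'$ both isolate $m$, and $\delta d_m=\delta d=\delta d'$ on $B\setminus\{m\}$. Embed each of them into $\P$ with $m\mapsto o$. On the points incomparable with $o$ we have $c=c_o$, so both embeddings restrict to embeddings of $B\setminus\{m\}$ into $\P_o$. By Proposition~\ref{prop:turn} for $\P_o$, an element of $\H$ carries one to the other. Hence $d'\sim d_m$, while $d_m\sim d$ because $\G\supseteq\Turn$. Lemma~\ref{lem:sym} gives $\G=\Sym_P$.
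\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
By Propositions~\ref{prop:dichotomy} and~\ref{prop:top}, we have $\Aut(\P)\subseteq\G\subseteq\Rev$, or $\Turn\subseteq\G\subseteq\Max$, or $\G=\Sym_P$. In each of the two intervals the index is two, so $\G$ is on the list. The five groups are distinct: $\turn\notin\Rev$ because $\turn$ makes some comparable pairs incomparable, and $\Max\neq\Sym_P$ because $|\delta c|$ is $1$ on three-element chains and $0$ on antichains.
\end{proof}

\subsection{The relational descriptions}

\begin{proof}[Proof of Theorem~\ref{thm:reducts}]
A triple of distinct points has $\delta c=0$ if it contains one or three incomparable pairs, and $\delta c=\pm1$ otherwise. The triples with $\delta c=1$ are those in $\Cycl$. Hence $\turn$ preserves $\Cycl$ and $\Par$, but not $\perp$. On the other hand, $\rev$ preserves $\perp$ and $\Par$, but not $\Cycl$. Finally, $\Sym_P$ does not preserve $\Par$. Theorem~\ref{thm:groups} now leaves only
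\[
\Aut(P;\perp)=\Rev,\qquad\Aut(P;\Cycl)=\Turn,\qquad\Aut(P;\Par)=\Max.
\]
The correspondence between reducts and closed groups completes the proof.
\end{proof}

\end{document}
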